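\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\sech}{sech}

\title{Minimal surfaces in the sphere from a single shooting family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Firester and Tsiamis associated three closed embedded minimal hypersurfaces of $\bS^n$ to every isoparametric hypersurface $M\subset\bS^{n-1}$ with at least two principal curvatures: a sphere bundle over each focal manifold, and a copy of $M\times\bS^1$. We give a short proof of this theorem. The profile curves of both types occur in one family of trajectories leaving the equator, and they are detected by a connectedness argument. The only analytic inputs are a monotone flux, a height bound, and the linearized equations along two explicit solutions. The same proof gives the capillary versions for every contact angle.
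\end{abstract}

\maketitle

\section{Introduction}

We give a short construction of the minimal sphere bundles and minimal products that an isoparametric foliation of $\bS^{n-1}$ generates in $\bS^n$. The argument treats all such foliations at once and does not use their classification.

Since the work of Hsiang and Lawson~\cite{HL}, many minimal hypersurfaces of spheres have been found by imposing enough symmetry to leave an ordinary differential equation for a plane curve. Ferus and Karcher~\cite{FK} showed that the leaves of an isoparametric foliation can take the place of group orbits. The reduction is routine. The real task is to find a trajectory that closes up, or that ends on the singular boundary of the leaf space, without crossing itself. Firester and Tsiamis did this for the suspension of an arbitrary isoparametric foliation, with the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FT}}]\label{thm:main}
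Let $M\subset\bS^{n-1}$ be an isoparametric hypersurface with $g\geq2$ distinct principal curvatures. Let $M_1,M_2$ be its focal manifolds, with normal bundles $\nu_{M_1},\nu_{M_2}$ in $\bS^{n-1}$. Then $\bS^n$ contains three closed embedded minimal hypersurfaces $\mathbf S_{M_1},\mathbf S_{M_2},\bar{\mathbf S}_M$ of the following types.
\begin{enumerate}
\item[\textup{I}.] $\mathbf S_{M_i}$ is diffeomorphic to the sphere bundle $S(\nu_{M_i}\oplus\mathbf 1)$ over $M_i$.
\item[\textup{II}.] $\bar{\mathbf S}_M$ is diffeomorphic to $M\times\bS^1$.
\end{enumerate}
\end{theorem}

In~\cite{FT} these hypersurfaces are the doubles of the members with $\theta=\frac\pi2$ of three capillary families. Allowing a general angle costs only a few lines, so we prove that statement as well.

\begin{theorem}[{\cite[Theorem 1.3]{FT}}]\label{thm:capillary}
Let $M$ be as above. For every $\theta\in(0,\frac\pi2]$, the hemisphere $\bS^n_+$ contains compact embedded minimal hypersurfaces $\Sigma_{M_1,\theta},\Sigma_{M_2,\theta},\bar\Sigma_{M,\theta}$ that meet the equator along their boundaries at the angle $\theta$, and such that
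\begin{enumerate}[(i)]
\item $\Sigma_{M_i,\theta}$ is diffeomorphic to the disk bundle $D(\nu_{M_i})$;
\item $\bar\Sigma_{M,\theta}$ is diffeomorphic to $M\times[0,1]$.
\end{enumerate}
The ambient isotopy class of each of the three is independent of $\theta$.
\end{theorem}

The proof runs as follows. We launch a profile curve from the equator at the angle $\theta$ and follow it while it remains a positive graph. Either it reaches a focal manifold, and then it is a profile of Type~I, or it stops being a positive graph at some angle $\beta$. This angle depends continuously on the launch point and is never zero. Near one end of the parameter interval it takes a value in $(-\theta,0)$, and near the other it takes the value $\frac\pi2$. Hence $\beta$ is undefined somewhere, which gives Type~I. A boundary point of the set $\{-\theta<\beta<0\}$ gives Type~II.

The main saving is in Type~I. In~\cite[\S4]{FT}, those profiles are shot from the focal manifold, where the equation is singular, and one has to prove that high shots never return to the equator. That step uses a Lyapunov function with discriminant estimates, a blow-up to a hypergeometric equation, and separate arguments according to the sign of $(n-1)^2-4g(n-2)$. Type~II then needs another shooting problem and another blow-up. Here there is no singular initial value problem and there are no high shots. Type~I follows from the lemmas that Type~II requires anyway, and the flux makes those lemmas short. Apart from basic ODE theory and differential topology, we quote only M\"unzner's description of isoparametric foliations and the smoothness of $C^1$ extremals. Both are stated in Section~\ref{sec:prelim}.

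\begin{remark}
Type~II was obtained by Carlotto and Schulz~\cite{CS} for $M=\bS^p\times\bS^p$, by Firester and Tsiamis~\cite{FT0} for $M=\bS^p\times\bS^q$, and by Lai and Wei~\cite{LW} for all $M$. Special cases of Type~I go back to Gorodski~\cite{Gor} and, for capillary hypersurfaces with $g=2$, to Firester, Tsiamis and Wang~\cite{FTW}.

The closest argument to ours is that of~\cite{LW}, which adapts the method of Angenent~\cite{Ang} and Riedler~\cite{Rie} and concerns Type~II only. Our coordinates agree with those of~\cite{LW} up to scale. The plan for Type~II, namely to shoot from the equator and pass to a limit of returning shots, is that of~\cite{LW} and~\cite{FT0,FT}. Lemmas~\ref{lem:height}--\ref{lem:up} below do the work of~\cite[\S\S4--7]{LW}. The flux is the usual one for an equation in divergence form, and for $g=2$ it also appears in~\cite[Lemma 3.2]{CLW}. The use of a continuous exit map is Wa\.zewski's principle~\cite{Waz}, and linearizing along an explicit profile is a classical device, as in~\cite{Hsi}. Equation~\eqref{eqn:jacobi-z} occurs in~\cite[\S4.2]{FT} as a blow-up limit. What we add is the derivation of Type~I from the equatorial shots, and the short proofs of the lemmas. The other results of~\cite{FT}, on homotopy types, one-phase limits, uniqueness and constant mean curvature, are not treated here.
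\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Isoparametric foliations}\label{subsec:iso}

Let $M\subset\bS^{n-1}$ be a closed connected isoparametric hypersurface with $g\geq2$ principal curvatures, and put $\ell:=\frac\pi g$. We use the following facts due to M\"unzner~\cite{Mun}; see also~\cite[Chapter 3]{CR}.

The focal manifolds $M_1,M_2$ are closed submanifolds of codimensions $m_1+1$ and $m_2+1$, where $m_i\geq1$ and $g(m_1+m_2)=2(n-2)$. In particular $n\geq4$. The function $s:=\operatorname{dist}(\cdot,M_1)$ has range $[0,\ell]$, and $\operatorname{dist}(\cdot,M_2)=\ell-s$. The normal exponential map of either focal manifold is a diffeomorphism from the open disk bundle of radius $\ell$ onto the complement of the other one. The hypersurface $M$ is a level set of $s$, so $\{0<s<\ell\}\cong M\times(0,\ell)$. On this set, $|\nabla s|=1$ and $\Delta s=-\cH(s)$, where
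\[
v(s):=\bigl(\sin\tfrac{gs}2\bigr)^{m_1}\bigl(\cos\tfrac{gs}2\bigr)^{m_2},
\qquad
\cH:=-\frac{v'}{v}=\frac g2\Bigl(m_2\tan\frac{gs}2-m_1\cot\frac{gs}2\Bigr).
\]
All of this remains true if the labels $1$ and $2$ are exchanged.

The function $\cH$ increases from $-\infty$ to $+\infty$ on $(0,\ell)$. Let $s_0$ be its zero, so that $v$ increases on $[0,s_0]$ and decreases on $[s_0,\ell]$. From $\tan^2\frac{gs_0}2=\frac{m_1}{m_2}$ we get
\begin{equation}\label{eqn:Hprime}
\cH'(s_0)=\tfrac12g^2(m_1+m_2)=g(n-2).
\end{equation}

\subsection{The profile equation}

The Mercator map $(\omega,y)\mapsto(\omega\sech y,\tanh y)$ identifies $\bS^{n-1}\times\bR$ with $\bS^n$ minus its poles. The round metric becomes $\sech^2y\,(g_{\bS^{n-1}}+dy^2)$, and the equator becomes $\{y=0\}$. An embedded curve $\gamma$ in the strip $(0,\ell)\times\bR$ generates the embedded hypersurface
\[
\Sigma_\gamma:=\{(\omega,y):(s(\omega),y)\in\gamma\}\cong M\times\gamma .
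\]
By conformality, $\Sigma_\gamma$ meets the equator at the angle at which $\gamma$ meets the $s$-axis. We parametrize $\gamma$ by Euclidean arclength $t$ and let $\vp$ be the angle from $\partial_s$ to its tangent. Dots denote derivatives in $t$, and primes denote derivatives in $s$.

\begin{proposition}
The hypersurface $\Sigma_\gamma$ is minimal in $\bS^n$ if and only if
\begin{equation}\label{eqn:star}\tag{$\star$}
\dot s=\cos\vp,\qquad \dot y=\sin\vp,\qquad
\dot\vp=\cH(s)\sin\vp-(n-1)\tanh y\,\cos\vp .
\end{equation}
\end{proposition}

\begin{proof}
In the product metric, $N=-\sin\vp\,\nabla s+\cos\vp\,\partial_y$ is a unit normal. The direction of $\gamma$ contributes $-\dot\vp$ to the mean curvature $\operatorname{div}_{\Sigma_\gamma}N$, and the leaf directions contribute $-\sin\vp\,\Delta s=\cH\sin\vp$. The conformal change to the round metric adds $(n-1)N(\log\sech y)=-(n-1)\tanh y\cos\vp$ and multiplies the sum by $\cosh y$.
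\end{proof}

The system~\eqref{eqn:star} has the \emph{horizontal solution} $y\equiv0$, $\vp\equiv0$ and the \emph{vertical solutions} $s\equiv s_0$, $\vp\equiv\pm\frac\pi2$. It is invariant under $(t,s,y,\vp)\mapsto(-t,s,-y,\pm\pi-\vp)$. By uniqueness, a solution that meets the $s$-axis orthogonally therefore continues smoothly as its own mirror image.

Where $|\vp|<\frac\pi2$, the curve is a graph $y(s)$ with $y'=\tan\vp$, and~\eqref{eqn:star} reads
\begin{equation}\label{eqn:graph}
y''=(1+y'^2)\bigl(\cH y'-(n-1)\tanh y\bigr).
\end{equation}
Since $v'=-\cH v$, the \emph{flux} $J:=v(s)\sin\vp$ of such a graph satisfies $J'=-(n-1)\,v\tanh y\cos\vp$. Along a positive graph we thus have, for $s_1<s_2$,
\begin{equation}\label{eqn:flux}
0<J(s_1)-J(s_2)\leq(n-1)\int_{s_1}^{s_2}v\tanh y\,ds .
\end{equation}

At the focal manifolds we will use a classical regularity theorem~\cite[\S\S1.10--1.11]{Mor}: if $F(x,u,p)$ is smooth and $F_{pp}$ is positive definite, then every real-valued $C^1$ weak solution $U$ of the Euler--Lagrange equation of $\int F(x,U,\nabla U)\,dx$ is smooth.

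\section{Topology of the hypersurfaces}

From now on we fix $\theta\in(0,\frac\pi2]$ and set
\[
\Omega:=\bigl\{(s,y,\vp):0<s<\ell,\ y>0,\ |\vp|<\tfrac\pi2\bigr\},
\qquad
I:=\begin{cases}(0,\ell)&\text{if }\theta<\frac\pi2,\\[2pt](0,s_0)&\text{if }\theta=\frac\pi2.\end{cases}
\]
For $a\in I$, consider the solution of~\eqref{eqn:star} with $(s,y,\vp)(0)=(a,0,\theta)$. It enters $\Omega$ transversally, because $\dot y(0)=\sin\theta>0$ and, if $\theta=\frac\pi2$, also $\dot\vp(0)=\cH(a)<0$.

\begin{definition}
Let $(0,T)$, where $T=T(a)\leq\infty$, be the maximal interval on which this solution exists and lies in $\Omega$. Its restriction to $[0,T)$ is the \emph{shot from $a$}. The shot is
\begin{enumerate}[(I)]
\item of \emph{Type I} if $s\to\ell$ as $t\uparrow T$;
\item of \emph{Type II} if $T<\infty$ and $(s,y,\vp)\to(b,0,-\theta)$ as $t\uparrow T$, for some $b<\ell$.
\end{enumerate}
\end{definition}

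After its initial point, every shot is a positive graph, so~\eqref{eqn:flux} applies to it. We first check that shots of the two types generate the required hypersurfaces.

\subsection{Type I}

No boundary condition has to be imposed at $s=\ell$, since the flux supplies it.

\begin{proposition}\label{prop:I}
If $\gamma$ is a shot of Type I, then $\vp>0$ along $\gamma$, and the closure $\Sigma$ of $\Sigma_\gamma$ is a smooth embedded minimal hypersurface with contact angle $\theta$, diffeomorphic to $D(\nu_{M_2})$. Any two such hypersurfaces, for any angles, are ambiently isotopic in $\bS^n_+$. If $\theta=\frac\pi2$, the double of $\Sigma$ across the equator is a closed embedded minimal hypersurface diffeomorphic to $S(\nu_{M_2}\oplus\mathbf1)$.
\end{proposition}

\begin{proof}
As $s\uparrow\ell$ we have $|J|\leq v\to0$. Let $s_2\uparrow\ell$ in~\eqref{eqn:flux}. This gives $\vp>0$ everywhere and, since $v$ decreases on $[s_0,\ell]$,
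\[
0<\sin\vp\leq(n-1)(\ell-s)\qquad\text{for }s\geq\max\{a,s_0\}.
\]
Hence $y'\to0$, and $y$ increases to a finite limit $y(\ell)>0$. The function $U:=y\circ s$ is therefore $C^1$ on $\{s>a\}\subset\bS^{n-1}$, with $\nabla U=0$ on $M_2$. Away from $M_2$ it solves the Euler--Lagrange equation of the area
\[
\int\sech^{n-1}U\,\sqrt{1+|\nabla U|^2}.
\]
For a test function supported in $\{s>a\}$, the first variation over $\{s<\sigma\}$ is thus the integral of a bounded function over the leaf $\{s=\sigma\}$. The area of this leaf tends to zero as $\sigma\uparrow\ell$, because $M_2$ has codimension at least two. So $U$ is a weak solution across $M_2$, and it is smooth.

Use the normal exponential map to regard $\Sigma$ as a set of points $(w,y)\in\nu_{M_2}\oplus\mathbf1$ with $|w|=\ell-s$. Along $\gamma$, the radius $|w|$ decreases to $0$ while $y$ increases from $0$. Thus, in each fiber, every ray from the origin in $\{y\geq0\}$ meets $\Sigma$ exactly once. It does so transversally, since the radial field $(s-\ell)\nabla s+y\,\partial_y$ has normal component $(\ell-s)\sin\vp+y\cos\vp>0$, equal to $y(\ell)$ over $M_2$. Hence $\Sigma$ is a smooth radial graph over the upper half of $S(\nu_{M_2}\oplus\mathbf1)$, which is a copy of $D(\nu_{M_2})$. Linear interpolation of the radial functions joins any two such graphs within $\{|w|<\ell\}$, and the isotopy extension theorem makes this isotopy ambient. If $\theta=\frac\pi2$, the double is smooth by the mirror symmetry of~\eqref{eqn:star}, and it is a radial graph over all of $S(\nu_{M_2}\oplus\mathbf1)$.
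\end{proof}

\subsection{Type II}

Here the profile stays inside the strip.

\begin{proposition}\label{prop:II}
If $\gamma$ is a shot of Type II together with its endpoint, then $\Sigma_\gamma\cong M\times[0,1]$ is an embedded minimal hypersurface with contact angle $\theta$. Any two such hypersurfaces, for any angles, are ambiently isotopic in $\bS^n_+$. If $\theta=\frac\pi2$, the double of $\Sigma_\gamma$ is a closed embedded minimal hypersurface diffeomorphic to $M\times\bS^1$.
\end{proposition}

\begin{proof}
The arc $\gamma$ is a graph over $[a,b]$ that is positive in the interior and meets the axis at the angle $\theta$ at both ends. Parametrize two such arcs on $[0,1]$ with constant speed. Their convex combinations are again positive graphs that meet the axis transversally at their ends, and this gives the isotopy. If $\theta=\frac\pi2$, then $\gamma$ and its mirror image form a smooth simple closed solution curve of~\eqref{eqn:star}.
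\end{proof}

\section{Construction of the profile curves}

It remains to find one shot of each type. Let $E\subset I$ be the set of parameters whose shot is \emph{not} of Type~I.

\subsection{ODE analysis}

We first describe how these shots end.

\begin{lemma}\label{lem:exit}
If $a\in E$, then $T<\infty$ and the solution continues past $T$. Its \emph{exit angle} $\beta(a):=\vp(T)$ satisfies
\[
\beta(a)\in[-\tfrac\pi2,0)\cup\{\tfrac\pi2\},\qquad\text{and}\qquad y(T)=0\ \text{ if }\ |\beta(a)|<\tfrac\pi2 .
\]
The set $E$ is open, and the exit point $(s,y,\vp)(T)$ depends continuously on $a\in E$.
\end{lemma}

\begin{proof}
As $t\uparrow T$, the coordinate $s$ increases to some $s_*<\ell$, and the bounded monotone function $J$ converges. Hence $\sin\vp=J/v$ converges, and so does $\vp$.

Suppose that $T=\infty$. Since $s$ is bounded and $y>0$, the limit of $\vp$ is $\frac\pi2$. Then $\dot\vp\to\cH(s_*)$, and this limit must vanish. So $s_*=s_0$ and $\cH(s)<0$ along the shot. By~\eqref{eqn:star}, $\dot\vp<0$ for large $t$, which is impossible because $\vp\to\frac\pi2$ from below.

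Thus $T<\infty$ and the solution continues past $T$. At time $T$ it lies on at least one of the faces $\{y=0\}$, $\{\vp=\pm\frac\pi2\}$ of $\Omega$. It is neither the horizontal solution nor a vertical one, so uniqueness shows that it crosses each face it reaches transversally:
\begin{itemize}
\item if $y(T)=0$, then $\dot y(T)=\sin\beta\neq0$, and hence $\beta<0$;
\item if $\beta=\pm\frac\pi2$, then $\dot\vp(T)=\pm\cH(s_*)\neq0$.
\end{itemize}
This proves the assertions about $\beta$. For small $\ve>0$, the solution lies in $\Omega$ on $(0,T-\ve]$ and outside $\overline\Omega$ at time $T+\ve$. By continuous dependence and the transversal entry at $t=0$, the same holds for all nearby parameters. These therefore belong to $E$ and have exit times within $\ve$ of $T$.
\end{proof}

The shots that return to the equator at an angle smaller than $\theta$ form the open set
\[
A:=\{a\in E:|\beta(a)|<\theta\}=\{a\in E:-\theta<\beta(a)<0\}.
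\]
A height bound keeps them away from the shots of Type~I.

\begin{lemma}\label{lem:height}
The closure of $A$ in $I$ is contained in $E$.
\end{lemma}

\begin{proof}
Let $a\in A$. The flux decreases strictly from a positive to a negative value, so $\vp$ vanishes at exactly one time $t_0$. On $[t_0,T]$ we have $\dot y\leq0$, so~\eqref{eqn:star} gives
\[
\dot\vp\leq\cH(s)\,\dot y\leq\cH(s(t_0))\,\dot y .
\]
Integrating and using $y(T)=0$, we find $\cH(s(t_0))\,y(t_0)\leq-\beta(a)<\frac\pi2$. On $[0,t_0]$ both $\cH(s)$ and $y\geq0$ increase. Therefore
\begin{equation}\label{eqn:height}
\cH(s)\,y<\tfrac\pi2\qquad\text{at every point of the shot where }\vp>0 .
\end{equation}
On a shot of Type~I, by contrast, $\vp>0$ and $y$ increases, so $\cH(s)\,y\to\infty$. At some time $t_1<T$ it therefore has $\vp>0$ and $\cH(s)\,y>\frac\pi2$. All nearby shots are still defined at time $t_1$ and satisfy the same two inequalities. By~\eqref{eqn:height}, their parameters are not in $A$.
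\end{proof}

\subsection{The ends of the shooting interval}

Shots from small $a$ follow the horizontal solution. The instability of that solution forces them to cross it.

\begin{lemma}\label{lem:down}
The set $A$ is not empty.
\end{lemma}

\begin{proof}
Since $m_1\geq1$, we can fix $\delta\in(0,s_0)$ such that $v(s)^2/s$ increases on $(0,\delta]$. Let $a<\delta$ and consider the part of the shot with $a<s\leq\delta$. Because $J$ decreases,
\begin{equation}\label{eqn:upper}
\sin\vp\leq\frac{v(a)}{v(s)}\leq\sqrt{\frac as},
\qquad\text{hence}\qquad
y'\leq\sqrt{\frac a{s-a}}\quad\text{and}\quad y\leq2\sqrt{a\delta}.
\end{equation}
We insert the last bound into~\eqref{eqn:flux} with $s_1=a$. Since $J(a)>0$ and $v$ increases on $(0,\delta]$, we get
\begin{equation}\label{eqn:lower}
\sin\vp\geq-2(n-1)\,\delta\sqrt{a\delta}.
\end{equation}

Suppose that $A$ is empty, and let $a\downarrow0$. An exit with $s\leq\delta$ would have $\beta\neq\frac\pi2$ by~\eqref{eqn:upper} and $\beta>-\theta$ by~\eqref{eqn:lower}, which would put $a$ in $A$. So the shot passes $s=\delta$. By the same bounds, its graph $y_a$ satisfies
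\[
0<\ve_a:=y_a(\delta)+|y_a'(\delta)|\to0 .
\]
Let $K\subset(0,\ell)$ be a compact interval containing $\delta$. The zero function solves~\eqref{eqn:graph} on $(0,\ell)$. By continuous dependence, the solution $y_a$ of~\eqref{eqn:graph} extends over $K$ for small $a$ and tends to zero in $C^1(K)$. An exit over $K$ would then have $|\beta|<\theta$, so there is none. Thus $y_a>0$ on $K$ for small $a$.

The function $y_a/\ve_a$ solves the linear equation
\[
w''=(1+y_a'^2)\Bigl(\cH w'-(n-1)\frac{\tanh y_a}{y_a}\,w\Bigr).
\]
Its coefficients converge locally uniformly on $(0,\ell)$, and the data at $\delta$ have norm one. A subsequence therefore converges to a function $w\geq0$, not identically zero, with
\[
(vw')'=-(n-1)\,vw\qquad\text{on }(0,\ell).
\]
The variable $\tau:=\int_{s_0}^sd\sigma/v(\sigma)$ ranges over all of $\bR$, because $m_1,m_2\geq1$. In this variable, $w_{\tau\tau}=-(n-1)v^2w\leq0$. A non-negative concave function on $\bR$ is constant, and the equation then forces $w\equiv0$. This is a contradiction.
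\end{proof}

At the other end of $I$, the shots turn upward.

\begin{lemma}\label{lem:up}
There is an $a\in E$ with $\beta(a)=\frac\pi2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exit}, it is enough to find $a\in E$ with $\beta(a)>0$.

If $\theta<\frac\pi2$, choose $a\in(s_0,\ell)$ with $(n-1)(\ell-a)<\sin\theta$. By~\eqref{eqn:flux}, the whole shot satisfies
\[
v(s)\geq J\geq v(a)\bigl(\sin\theta-(n-1)(\ell-a)\bigr)>0 .
\]
So $s$ stays away from $\ell$, and the exit angle is positive.

Now let $\theta=\frac\pi2$. The solution with initial data $(a,0,\frac\pi2)$ depends smoothly on $a$, and for $a=s_0$ it is the vertical solution $(s_0,t,\frac\pi2)$. Put $X(t):=\partial_as(t)|_{a=s_0}$. Differentiating~\eqref{eqn:star} in $a$ and using~\eqref{eqn:Hprime}, we find $\partial_a\vp|_{a=s_0}=-\dot X$ and
\[
\ddot X-(n-1)\tanh t\,\dot X+g(n-2)X=0,\qquad X(0)=1,\quad\dot X(0)=0 .
\]
It suffices to show that $\dot X(t_1)>0$ for some $t_1>0$. Indeed, for $a$ slightly below $s_0$ the solution then exists on $[0,t_1]$, has $\vp>0$ there, and satisfies
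\[
\vp(t_1)=\tfrac\pi2+(s_0-a)\dot X(t_1)+o(s_0-a)>\tfrac\pi2 .
\]
It thus leaves $\Omega$ before time $t_1$, with a positive exit angle.

Suppose instead that $\dot X\leq0$ on $[0,\infty)$. In the variable $z=\sinh t$, the equation is
\begin{equation}\label{eqn:jacobi-z}
(1+z^2)X_{zz}-(n-2)zX_z+g(n-2)X=0 .
\end{equation}
Set $u:=-X_z\geq0$ and $h:=u-zu_z$. Then $u(0)=h(0)=0$ and $u_z(0)=g(n-2)>0$. The derivative of~\eqref{eqn:jacobi-z} can be written as
\begin{equation}\label{eqn:u}
-(1+z^2)\,u_{zz}=(n-4)\,h+\mu u,\qquad\mu:=(g-2)(n-2)+2\geq2 .
\end{equation}
Hence $h_z=-zu_{zz}\geq(n-4)\frac z{1+z^2}h$, and with $h(0)=0$ this gives $h\geq0$. Since $n\geq4$, equation~\eqref{eqn:u} now yields $-u_{zz}\geq\frac{2u}{1+z^2}$. So $u$ is concave and non-negative on $[0,\infty)$. It is therefore non-decreasing, and $u(1)>0$. Starting from $h(1)\geq0$, we obtain the contradiction
\[
u(1)\geq u_z(1)\geq\int_1^\infty\frac{2u(z)}{1+z^2}\,dz\geq\frac\pi2\,u(1).\qedhere
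\]
\end{proof}

\subsection{Type I}

The sphere bundles now come from the intermediate value theorem.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:capillary}, Part I]
By Lemma~\ref{lem:exit}, the function $\beta$ is continuous and nowhere zero on $E$. By Lemmas~\ref{lem:down} and~\ref{lem:up}, it takes both signs. Hence $E$ is not the whole interval $I$, and some shot is of Type~I. Proposition~\ref{prop:I} turns this shot into $\Sigma_{M_2,\theta}$ and, for $\theta=\frac\pi2$, into $\mathbf S_{M_2}$. Exchanging the labels of the focal manifolds gives $\Sigma_{M_1,\theta}$ and $\mathbf S_{M_1}$.
\end{proof}

\subsection{Type II}

The product comes from the boundary of $A$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:capillary}, Part II]
The open set $A$ is not empty by Lemma~\ref{lem:down}, and it is not all of $I$ by Lemma~\ref{lem:up}. It therefore has a boundary point $a_*\in I\setminus A$, and $a_*\in E$ by Lemma~\ref{lem:height}. Every shot from $A$ exits with $y=0$ and $-\theta<\beta<0$. By the continuity of the exit point, the shot from $a_*$ exits with $y=0$ and $-\theta\leq\beta\leq0$. Since $a_*\notin A$, we must have $\beta(a_*)=-\theta$, so this shot is of Type~II. Proposition~\ref{prop:II} turns it into $\bar\Sigma_{M,\theta}$ and, for $\theta=\frac\pi2$, into $\bar{\mathbf S}_M$.

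Finally, the three closed hypersurfaces are distinct. Of the two sets $M_1\times\bR$ and $M_2\times\bR$, the hypersurface $\mathbf S_{M_i}$ meets only $M_i\times\bR$, and $\bar{\mathbf S}_M$ meets neither.
\end{proof}

\end{document}
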